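# Energy equality for the Navier–Stokes equations at the weak Lions endpoint and beyond weak-in-time Onsager spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheskidov and Luo proved the energy equality for weak solutions of the 3D Navier–Stokes equations in $L^{\beta,\infty}_tB^{2/\beta+2/p-1}_{p,\infty}$, where $2/p+1/\beta<1$ and $\beta<p$. We reach the endpoint $\beta=p$, and throughout the range we replace the weak-type bound by a strictly weaker Osgood condition. In particular, $u\in L^{4,\infty}_tL^{4,\infty}_x$ implies the energy equality, which answers a question of Wang, Wei and Ye. For Leray–Hopf solutions, the weak-type bound is needed only along one sequence of levels. We also improve the known conditions at the first blow-up time.

## 1. Introduction

Let $\Omega=\mathbb R^3$ or $\mathbb T^3$, and let $\nu>0$ and $T<\infty$. A *weak solution* is a divergence-free field $u\in C_w([0,T];L^2)\cap L^2(0,T;H^1)$ that solves
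$$\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla\pi=0$$
in distributions. Put
$$D(t)=\tfrac12\|u(t)\|_2^2+\nu\int_0^t\|\nabla u\|_2^2 .$$
This function is bounded and lower semicontinuous. The *energy equality* says that $D$ is constant on $[0,T]$. We call $u$ *Leray–Hopf* if there is a set $\Sigma\subset[0,T]$ of full measure, containing $0$, such that $D(t)\le D(s)$ whenever $s\in\Sigma$ and $t\ge s$.

### Known results

Lions [8] proved the energy equality for $u\in L^4L^4$. Shinbrot [10] proved it for $u\in L^\beta L^p$ with $2/\beta+2/p=1$, $p\ge4$. The flux estimate of Cheskidov, Constantin, Friedlander and Shvydkoy [3] gives it in $L^3B^{1/3}_{3,\infty}$. By interpolation this covers the previous classes, and also
$$L^\beta B^{1/\beta+3/p-1}_{p,\infty},\qquad \beta\ge3,\quad 1\le p\le\beta; \tag{1.1}$$
see [4, Lemma 2.1].

The main theorem of Cheskidov and Luo [4] gives the energy equality in
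$$L^{\beta,\infty}B^{2/\beta+2/p-1}_{p,\infty},\qquad \frac2p+\frac1\beta<1,\quad \beta<p. \tag{1.2}$$
They also treat $L^\beta B^{5/(2\beta)+3/p-3/2}_{p,\infty}$ for $0<\beta\le3$ and $2/p+1/\beta\ge1$.

Tan and Yin [12] treat suitable solutions in $L^{2,\infty}BMO$. Wang, Wei and Ye [13] allow weak Lebesgue spaces in $x$. Their classes include $L^4L^{4,\infty}$ and

- $L^{\beta,\infty}L^{p,\infty}$ with $2/\beta+2/p=1$, $p>4$;
- $L^\beta L^{p,\infty}$ with $1/\beta+3/p=1$, $3<p<4$;
- $\nabla u\in L^\beta L^{p,\infty}$ with $1/\beta+3/p=2$, $3/2<p<9/5$.

In the remarks after their Theorem 1.4 they state the case $L^{4,\infty}L^{4,\infty}$ as an open problem.

For solutions that are regular on $[0,T)$, Leslie and Shvydkoy [7] exclude energy loss at $T$ if $\|u(t)\|_\infty\lesssim(T-t)^{-1/2}$. Corollary 1.2 of [4] extends this to $\|u(t)\|_{B^0_{p,\infty}}\lesssim(T-t)^{1/p-1/2}$ for $p>4$. For smaller $p$, Theorem 1.1 of [6] excludes energy loss if $u\in L^\beta L^p$ with
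$$\frac1\beta<\frac12-\frac1p\quad(3\le p<4),\qquad 
\frac1\beta<\Big(2-\frac3p\Big)\Big(\frac12-\frac1p\Big)\quad(2<p<3). \tag{1.3}$$

The recent preprint [9] addresses a different question, the existence of at least one weak solution satisfying the energy equality.

### New results

Let $\lambda_q=2^q$, and let $z_q$ be the Littlewood–Paley pieces of $z$ defined in Section 2. With the convention $L^{\infty,\infty}=L^\infty$, set
$$\|z\|_{X^\alpha_p}=\sup_{q\ge0}\lambda_q^\alpha\|z_q\|_{L^{p,\infty}} .$$
Then $\|z\|_{X^\alpha_p}\lesssim\|z\|_{B^\alpha_{p,\infty}}$, and $\|z\|_{X^0_p}\lesssim\|z\|_{L^{p,\infty}}$ for $p>1$.

For a measurable $f:[0,T]\to[0,\infty]$, let $f^*$ be its decreasing rearrangement and let
$$f^{(m)}(\tau)=\Big(\frac1\tau\int_0^\tau (f^*)^m\Big)^{1/m}.$$
For $2<p\le\infty$ and $1<\beta\le\infty$, write
$$\alpha=\frac2\beta+\frac2p-1,\qquad \delta=1-\frac2p-\frac1\beta,\qquad \rho=\Big(1-\frac2p\Big)^{-1},\qquad f(t)=1+\|u(t)\|_{X^\alpha_p}. \tag{1.4}$$

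**Theorem 1.** *In the notation (1.4), let $\delta>0$ and $\beta\le p$. Suppose that either*

*(a) $u$ is any weak solution and $F=f^{(m)}$ for some $m\in(\rho,\infty)$, or*

*(b) $u$ is a Leray–Hopf solution and $F=f^*$.*

*If*
$$\int_0^T\big(\tau^{1/\beta}F(\tau)\big)^{-1/\delta}\,\frac{d\tau}{\tau}=\infty, \tag{1.5}$$
*then $u$ satisfies the energy equality on $[0,T]$.*

Under (1.2), the function $\tau^{1/\beta}f^{(m)}(\tau)$ is bounded for $\rho<m<\beta$. Thus part (a) contains the main theorem of [4].

**Corollary 2.** *A weak solution satisfies the energy equality in each of the following cases. In (i) and (ii) the exponents are those of Theorem 1.*

*(i) $f^*(\tau)\lesssim\tau^{-1/\beta}(\log\frac1\tau)^{\delta}$ as $\tau\to0$.*

*(ii) $u$ is Leray–Hopf, $\beta<\infty$, and $\displaystyle\liminf_{M\to\infty}M^\beta\,\big|\{t:\|u(t)\|_{X^\alpha_p}>M\}\big|<\infty$.*

*(iii) $u\in L^{\beta,\infty}B^{1/\beta+3/p-1}_{p,\infty}$ with $\beta>3$ and $1\le p\le\beta$.*

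*(iv) $u\in L^{\beta,\infty}L^{p,\infty}$ with $1/\beta+3/p=1$ and $3<p\le4$. This includes $L^{4,\infty}L^{4,\infty}$.*

*(v) $\nabla u\in L^{\beta,\infty}L^{p,\infty}$ with $1/\beta+3/p=2$ and $3/2<p<9/5$.*

Condition (ii) replaces the supremum in the definition of $L^{\beta,\infty}$ by a lower limit. By itself it does not place $f$ in any $L^\varepsilon(0,T)$. Condition (iii) makes the whole range (1.1) with $\beta>3$ weak in time.

The case $L^{4,\infty}L^{4,\infty}$ does not follow from [3] or (1.2) by interpolation with the energy class. To see this, take a nonzero divergence-free Schwartz field $\varphi$ on $\mathbb R^3$ with Fourier support in an annulus. Let $U=j2^j\varphi(2^jx)$ on disjoint time intervals of length $j^{-4}2^{-j}$, $j\ge1$. By scaling, $U\in L^\infty L^2\cap L^2H^1\cap L^{4,\infty}L^4$, but $U$ lies neither in $L^3B^{1/3}_{3,\infty}$ nor in any class (1.2).

At the first blow-up time the restriction $\beta\le p$ can be dropped.

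**Theorem 3.** *In the notation (1.4), let $\delta>0$. Suppose a weak solution satisfies the energy equality on $[0,T)$, and*
$$\int_0^T\big((T-t)^{1/\beta}f(t)\big)^{-1/\delta}\frac{dt}{T-t}=\infty. \tag{1.6}$$
*Then it satisfies the energy equality on $[0,T]$. In particular, for any $2<p\le\infty$, it suffices that*
$$\|u(t)\|_{X^0_p}\lesssim\Big(\frac{|\log(T-t)|}{T-t}\Big)^{\frac12-\frac1p}\quad\text{as }t\to T,$$
*or that $u\in L^{\beta,\infty}L^{p,\infty}$ with $1/\beta=1/2-1/p$.*

This reaches the endpoint of (1.3) for $3\le p<4$, and improves the exponent itself for $2<p<3$.

The method also applies in the remaining range of [4].

**Theorem 4.** *Let $u$ be a weak solution. Take either*

- *$0<\beta\le3$, $1\le p\le\infty$, $2/p+1/\beta>1$, and $f=1+\|u\|_{B^{5/(2\beta)+3/p-3/2}_{p,\infty}}$; or*
- *$\beta=3$ and $f=1+\|u\|_{B^{1/3}_{3,3/2}}$.*

*If $\tau^{1/\beta}f^*(\tau)\to0$ as $\tau\to0$, then the energy equality holds. This includes $f\in L^{\beta,r}$ for every $r<\infty$. For Leray–Hopf solutions, $\liminf_{\tau\to0}\tau^{1/\beta}f^*(\tau)=0$ suffices.*

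We do not reach the class $L^{3,\infty}B^{1/3}_{3,\infty}$, and we do not claim that (1.5) is optimal.

### Method

Instead of cutting off in frequency, we truncate the amplitude of each Littlewood–Paley piece. This splits $u$ into a Lipschitz divergence-free field and a remainder. We then bound the energy lost during a short interval by the remainder at a single time. A real-variable argument in $t$ finishes the proof.

The construction borrows from De Giorgi's level-set energies, wavelet soft thresholding, solenoidal Lipschitz truncation [2], and weak–strong stability estimates. The commutator bounds are of standard Littlewood–Paley type. Step 1 in Section 5 adapts an argument of John and Strömberg [11].

Implicit constants may depend on the exponents, $\Omega$, $\nu$ and $\sup_t\|u(t)\|_2$.

## 2. Truncated energies

Fix a smooth real radial function $\psi$, supported in $\{\frac12\le|\xi|\le2\}$, with $\sum_{q\in\mathbb Z}\psi(\xi/\lambda_q)^2=1$ for $\xi\ne0$. Let $P_q$ be the Fourier multiplier with symbol
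$$\psi(\xi/\lambda_q)\big(\mathrm{Id}-\xi\otimes\xi/|\xi|^2\big),$$
and put $z_q=P_qz$. The operator $P_q$ is self-adjoint and has divergence-free range. It is convolution over $\mathbb R^3$ with $\mathsf K_q(x)=\lambda_q^3\mathsf K(\lambda_qx)$, where $\mathsf K$ is a matrix-valued Schwartz function.

Let $\bar z$ be the mean of $z$ on $\mathbb T^3$, and let $\bar z=0$ on $\mathbb R^3$. For divergence-free $z\in L^2$,
$$z=\bar z+\sum_qP_qz_q,\qquad \|z\|_2^2=\|\bar z\|_2^2+\sum_q\|z_q\|_2^2,\qquad \|\nabla z\|_2^2=\sum_q\|\nabla z_q\|_2^2 .$$

For $k>0$ and $y\in\mathbb R^3$, let $S_k(y)=(|y|-k)_+\,y/|y|$. This map is 1-Lipschitz and is the gradient of the convex function $\frac12(|y|-k)_+^2$. Also $|y-S_k(y)|=\min(|y|,k)$.

Call a positive sequence $h=(h_q)_{q\in\mathbb Z}$ *admissible* if
$$h_{q+1}\le h_q\le4h_{q+1}\quad\text{for all }q,\qquad |h|:=\sum_q\lambda_qh_q<\infty .$$
With $\zeta_q=S_{h_q}(z_q)$, define
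$$\mathcal E_h(z)=\frac12\sum_q\|\zeta_q\|_2^2,\qquad Y_h(z)=\sum_qh_q\|\zeta_q\|_1,\qquad W_h(z)=\Big(\sum_q\lambda_q^2\|\zeta_q\|_2^2\Big)^{1/2}.$$
We have $2\mathcal E_h(z)\le\|z\|_2^2$ and $Y_h(z)\le\|z\|_2^2$. The quantity $W_h$ decreases when the $h_q$ increase, and
$$W_h(z)\le2\|\nabla z\|_2,\qquad |W_h(z)-W_h(z')|\le2\|\nabla(z-z')\|_2 . \tag{2.1}$$
Finally, set
$$\mathcal R(z,L)=\inf\{\mathcal E_h(z):h\text{ admissible},\ |h|\le L\}.$$

For divergence-free $z\in H^1$, write $z=v+w$, where
$$v=\bar z+\sum_qv^q,\quad v^q=P_q(z_q-\zeta_q),\qquad w=\sum_qw^q,\quad w^q=P_q\zeta_q .$$
Both series converge in $H^1$ by almost orthogonality, and all their terms are divergence-free. Moreover,
$$\|v^q\|_\infty\lesssim h_q,\qquad\|\nabla v^q\|_\infty\lesssim\lambda_qh_q,\qquad \|\nabla v\|_\infty\lesssim|h|,\qquad\|w\|_2^2\lesssim\mathcal E_h(z). \tag{2.2}$$
Since $v$ is Lipschitz and belongs to $L^2$, it is bounded.

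Write $N(a,b,c)=\int(a\cdot\nabla b)\cdot c$.

**Lemma 5.** *There is $C_0$, depending only on $\psi$, such that for every divergence-free $z\in H^1$ and every admissible $h$,*
$$|N(z,z,w)|\le C_0|h|\,\big(\mathcal E_h(z)+Y_h(z)\big).$$

*Proof.* Since $N(w,w,w)=0$,
$$N(z,z,w)=N(w,v,w)+N(v,z,w).$$
The first term is $O(|h|\mathcal E_h(z))$ by (2.2). For the second, observe that
$$\langle v\cdot\nabla z_q,\zeta_q\rangle=\frac12\int v\cdot\nabla(|z_q|-h_q)_+^2=0 .$$
With $\Gamma_qy=P_q(v\cdot\nabla y)-v\cdot\nabla P_qy$, it follows that
$$N(v,z,w)=\sum_q\langle P_q(v\cdot\nabla z),\zeta_q\rangle=\sum_q\langle\Gamma_qw+\Gamma_qv,\zeta_q\rangle . \tag{2.3}$$

Let $y\in L^2$ have Fourier support in $\{\lambda_j/2\le|\xi|\le2\lambda_j\}$, and let $\sigma\in\{2,\infty\}$. We claim that
$$\|\Gamma_qy\|_\sigma\lesssim\|y\|_\sigma\cdot
\begin{cases}\lambda_jh_q,&j\le q-3,\\ |h|,&|j-q|\le2,\\ \lambda_qh_j,&j\ge q+3.\end{cases} \tag{2.4}$$
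For the middle case, use
$$\Gamma_qy(x)=\int_{\mathbb R^3}\mathsf K_q(x')\big[(v(x-x')-v(x))\cdot\nabla y(x-x')\big]dx' ,$$
which gives the bound $C\lambda_q^{-1}\|\nabla v\|_\infty\|\nabla y\|_\sigma$. In the other two cases $P_qy=0$, and the Fourier supports give
$$\Gamma_qy=\sum_{|i-q|\le3}P_q(v^i\cdot\nabla y)\quad(j\le q-3),\qquad 
\Gamma_qy=\sum_{|i-j|\le3}P_q\operatorname{div}(v^i\otimes y)\quad(j\ge q+3).$$
Now (2.2) and admissibility prove (2.4).

Apply (2.4) to $y=w^j$ with $\sigma=2$. Since $\lambda_ih_i\le|h|$ for all $i$,
$$\|\Gamma_qw\|_2\lesssim|h|\sum_j2^{-|q-j|}\|\zeta_j\|_2 .$$
Next apply (2.4) to $y=v^j$ with $\sigma=\infty$. Since $\Gamma_q\bar z=0$, and $\lambda_qh_j^2\le h_q\lambda_jh_j$ for $j\ge q$,
$$\|\Gamma_qv\|_\infty\lesssim h_q\sum_{j\le q-3}\lambda_jh_j+|h|h_q+\sum_{j\ge q+3}\lambda_qh_j^2\lesssim|h|h_q .$$
Insert both bounds into (2.3), using Young's inequality for sequences on the first. ∎

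## 3. The basic inequality

All intervals below are closed, nondegenerate and contained in $[0,T]$. For such an interval $I$, put
$$b(I)=\frac1{|I|}\int_ID-\inf_ID .$$
Let $c_0=1/(eC_0)$.

**Lemma 6.** *Let $u$ be a weak solution, $s\in I$ and $0<\vartheta<1$. If $h$ is admissible and $|h|\le c_0\vartheta/|I|$, then*
$$D(s)-\inf_ID\le\mathcal E_h(u(s))+\vartheta\,b(I)+2\nu\int_{I\cap[0,s]}\|\nabla u\|_2\,W_h(u)\,dt . \tag{3.1}$$

*Proof.* Let $\mu=\vartheta/|I|$ and $h(t)=e^{\mu|t-s|}h$. Then $C_0|h(t)|\le\mu$ on $I$. Let $\zeta_q,v^q,w,\mathcal E,Y$ be the objects of Section 2 formed from $u(t)$ and $h(t)$.

The equation gives
$$\partial_tu_q=\nu\Delta u_q-P_q\operatorname{div}(u\otimes u).$$
Hence $u_q:[0,T]\to L^2$ is Lipschitz. Also, $\bar u$ is constant.

The functional $(y,k)\mapsto\frac12\|S_k(y)\|_2^2$ is $C^1$ on $L^2\times(0,\infty)$, with partial derivatives $S_k(y)$ and $-\|S_k(y)\|_1$. Therefore, for a.e. $t\in I$,
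$$\frac12\frac d{dt}\big(\|u_q\|_2^2-\|\zeta_q\|_2^2\big)
=-N(u,u,v^q)-\nu\|\nabla u_q\|_2^2+\nu\langle\nabla u_q,\nabla\zeta_q\rangle+h_q'(t)\|\zeta_q\|_1 . \tag{3.2}$$
Integration by parts gives $|N(u,u,v^q)|\lesssim\lambda_qh_q\|u\|_2^2$. Since $S_k$ is monotone and 1-Lipschitz,
$$0\le\langle\nabla u_q,\nabla\zeta_q\rangle\le\|\nabla u_q\|_2^2 .$$
Thus the right sides of (3.2) are absolutely summable in $L^1(I)$. Whenever $u(t)\in H^1$,
$$-\sum_qN(u,u,v^q)=-N(u,u,u-\bar u-w)=N(u,u,w).$$

Integrate (3.2) between arbitrary times and sum over $q$. This shows that $D-\mathcal E$ is absolutely continuous on $I$, with
$$(D-\mathcal E)'=N(u,u,w)+V+\mu\operatorname{sgn}(t-s)\,Y,\qquad V=\nu\sum_q\langle\nabla u_q,\nabla\zeta_q\rangle .$$
Using $\|\Delta u_q\|_2\le2\lambda_q\|\nabla u_q\|_2$ and $h(t)\ge h$, we have
$$0\le V\le2\nu\|\nabla u\|_2W_h(u).$$

By Lemma 5, $|N(u,u,w)|\le\mu(\mathcal E+Y)$. The term containing $Y$ is absorbed on both sides of $s$:
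$$(D-\mathcal E)'\ge-\mu\mathcal E\quad(t>s),\qquad (D-\mathcal E)'\le\mu\mathcal E+V\quad(t<s).$$
Put $Z=\mathcal E(s)+\int_{I\cap[0,s]}V$ and $A=|I|^{-1}\int_I\mathcal E$. Integration gives, for every $t\in I$,
$$\mathcal E(t)+D(s)-D(t)\le Z+\vartheta A . \tag{3.3}$$

Let $y=D(s)-\inf_ID$. Since $\mathcal E\ge0$, (3.3) gives $y\le Z+\vartheta A$. Averaging (3.3) over $I$ gives $(1-\vartheta)A\le Z+b(I)-y$. Eliminating $A$ yields $y\le Z+\vartheta b(I)$, which proves (3.1). ∎

Suppose now that $u$ is Leray–Hopf, $s\in\Sigma$ and $I=[s,t]$. Then $b(I)\le D(s)-\inf_ID$, and the integral in (3.1) vanishes. Taking $\vartheta=\frac12$ gives
$$0\le D(s)-D(t)\le2\,\mathcal R\Big(u(s),\frac{c_0}{2(t-s)}\Big)\qquad(s\in\Sigma,\ t>s). \tag{3.4}$$

## 4. Choice of the thresholds

For $L,\Lambda>0$ and $0<\epsilon\le1$, the sequence
$$h_q=c_\epsilon L\lambda_q^{-1}\min\Big(\frac{\lambda_q}\Lambda,\frac\Lambda{\lambda_q}\Big)^{\epsilon},\qquad c_\epsilon=\frac{1-2^{-\epsilon}}2, \tag{4.1}$$
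is admissible and satisfies $|h|\le L$.

In this section $z$ is divergence-free and $\|z\|_2\le\sup_t\|u(t)\|_2$. In particular, $\mathcal R(z,L)\lesssim1$.

**Lemma 7.** *If $z\in H^1$, there are admissible sequences $h^L$ with $|h^L|\le L$ such that*
$$L\,\mathcal E_{h^L}(z)\to0\quad\text{and}\quad W_{h^L}(z)\to0\qquad\text{as }L\to\infty .$$

*Proof.* Bernstein's inequality gives $\lambda_q\|z_q\|_\infty\le C_z\lambda_q^{3/2}$ for some $C_z>0$. Use (4.1) with $\epsilon=1$ and $C_z\Lambda^{3/2}=c_1L$. Then $\zeta_q=0$ for $\lambda_q\le\Lambda$. Hence $\mathcal E_h(z)\lesssim\Lambda^{-2}\|\nabla z\|_2^2=O(L^{-4/3})$, and
$$W_h(z)^2\le\sum_{\lambda_q>\Lambda}\lambda_q^2\|z_q\|_2^2\to0 .\qquad∎$$

**Lemma 8.** *Use the exponents (1.4), with $\delta>0$. Put $f=1+\|z\|_{X^\alpha_p}$ and $g=1+\|\nabla z\|_2^2$. Then, for all $L>0$,*
$$\mathcal R(z,L)\lesssim\Big(\frac{(fg^\delta)^\rho}{L}\Big)^{\gamma},\qquad \gamma=\frac{1-2/p}{1-1/p-1/\beta}>0. \tag{4.2}$$
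*If also $\beta\le p$, then*
$$\mathcal R(z,L)\lesssim (fg^\delta)^\rho/L . \tag{4.3}$$

*Proof.* We may assume $f,g<\infty$. We have $\|z_q\|_{L^{p,\infty}}\le C_1f\lambda_q^{-\alpha}$ for every $q\in\mathbb Z$. For $q<0$ this follows from Bernstein's inequality and the $L^2$ bound, because $\alpha+\frac32-\frac3p>0$.

Use (4.1) with $\epsilon=\delta$. The frequencies $\lambda_q>\Lambda$ contribute at most $Cg\Lambda^{-2}$ to $\mathcal E_h(z)$.

Suppose $p<\infty$. Since $p>2$,
$$\|\zeta_q\|_2^2=2\int_{h_q}^\infty(k-h_q)\,|\{|z_q|>k\}|\,dk\lesssim h_q^{2-p}f^p\lambda_q^{-\alpha p}.$$
As $p-2-\alpha p=2p\delta$, this gives
$$\sum_{\lambda_q\le\Lambda}\|\zeta_q\|_2^2\lesssim L^{2-p}f^p\sum_{\lambda_q\le\Lambda}\lambda_q^{2p\delta}(\Lambda/\lambda_q)^{\delta(p-2)}\lesssim L^{2-p}f^p\Lambda^{2p\delta}.$$
Choose $\Lambda$ so that the last expression equals $g\Lambda^{-2}$. Then
$$\mathcal E_h(z)\lesssim\big(L^{2-p}f^pg^{p\delta}\big)^{1/(1+p\delta)},$$
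which is (4.2).

If $p=\infty$, then $\lambda_q\|z_q\|_\infty\le C_1f\lambda_q^{2\delta}$. Choose $\Lambda$ by $C_1f\Lambda^{2\delta}=c_\delta L$. Then $\zeta_q=0$ for $\lambda_q\le\Lambda$, so $\mathcal E_h(z)\lesssim g(f/L)^{1/\delta}$. This is again (4.2).

Finally, $\beta\le p$ is equivalent to $\gamma\ge1$. In that case (4.3) follows from $\mathcal R\lesssim1$ and $\min(1,x^\gamma)\le x$. ∎

**Lemma 9.** *Let $\beta$ and $f$ be as in Theorem 4, with $z$ in place of $u$. Then $\mathcal R(z,L)\lesssim f^\beta/L$ for all $L>0$.*

*Proof.* In the first case, write $a=\frac5{2\beta}+\frac3p-\frac32$ and $\delta=1-\frac2p-\frac1\beta<0$. By Bernstein's inequality we may assume $p\ge2$. As before, $\|z_q\|_p\lesssim f\lambda_q^{-a}$ for all $q\in\mathbb Z$.

If $\beta\le1$, interpolate this bound, with weight $\beta/2$, against $\|z_q\|_2\lesssim1$. The result is a bound of the same form, with
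$$\tilde\beta=2,\qquad \frac1{\tilde p}-\frac12=\frac\beta2\Big(\frac1p-\frac12\Big),\qquad\tilde f=f^{\beta/2},\qquad\tilde\delta=\frac{\beta\delta}2<0 .$$
So we may assume $1<\beta\le3$, which forces $p<\infty$.

Let $\kappa=\frac52(1-\frac1\beta)>0$. Bernstein's inequality gives $\lambda_q\|z_q\|_\infty\le C_1f\lambda_q^\kappa$. Use (4.1) with $\epsilon=\min(1,\kappa,|\delta|)$ and $C_1f\Lambda^\kappa=c_\epsilon L$. Then $\zeta_q=0$ for $\lambda_q\le\Lambda$. Since $p-2-ap=\frac52p\delta=p\kappa-5$,
$$\mathcal E_h(z)\le\sum_{\lambda_q>\Lambda}h_q^{2-p}\|z_q\|_p^p\lesssim L^{2-p}f^p\Lambda^{p\kappa-5}\sim L^2\Lambda^{-5}\sim(f^\beta/L)^{2/(\beta-1)} .$$
The last exponent is at least $1$, and $\mathcal R\lesssim1$. This proves the first case.

In the second case, let $a_q=\lambda_q^{1/3}\|z_q\|_3$ and $e_q=\sum_j2^{-|q-j|}a_j^{3/2}$. Then $M:=\sum_qe_q\lesssim f^{3/2}$, and we may assume $M>0$. The sequence $h_q=Le_q/(M\lambda_q)$ is admissible, with $|h|=L$, and
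$$\mathcal E_h(z)\le\sum_qh_q^{-1}\|z_q\|_3^3=\frac ML\sum_q\frac{a_q^3}{e_q}\le\frac{M^2}L\lesssim\frac{f^3}{L}.\qquad∎$$

## 5. A general criterion

From now on, $g(t)=1+\|\nabla u(t)\|_2^2$. Thus $g\in L^1(0,T)$.

**Proposition 10.** *Let $u$ be a weak solution. Let $H:[0,T]\to[1,\infty]$ be measurable, with*
$$\mathcal R(u(t),L)\le H(t)/L\qquad\text{for all }t\in[0,T],\ L>0 .$$
*The energy equality holds if either*

*(a) $\liminf_{\tau\to0}\tau H^{(r)}(\tau)=0$ for some $r>\frac12$, or*

*(b) $u$ is Leray–Hopf and $\liminf_{\tau\to0}\tau H^*(\tau)=0$.*

*Proof.* **Step 1: a bound for $b(I)$ in case (a).** Decreasing $r$, we may assume $\frac12<r<1$. The hypothesis implies $H^r\in L^1$. Set
$$\Psi(I)=|I|\Big(\frac1{|I|}\int_IH^r\Big)^{1/r}+\int_Ig .$$
We claim that
$$b(I)\lesssim\Psi(I). \tag{5.1}$$
Lemma 6 with $\vartheta=\frac12$, together with (2.1), gives
$$D(s)-\inf_ID\le C|I|H(s)+C\int_Ig+\tfrac12b(I)\qquad(s\in I). \tag{5.2}$$

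Define $\eta$ by $\eta^{2-1/r}=\frac14$, so that $\eta<\frac14$. By Chebyshev's inequality and outer regularity, there is a relatively open set $O\subset I$ with $|O|\le\eta|I|$ such that
$$H^r\le\frac2{\eta|I|}\int_IH^r\quad\text{on }I\setminus O .$$
By (5.2), on $I\setminus O$ we have
$$D-\inf_ID\le y:=C\Psi(I)+\tfrac12b(I).$$

Let $I_i$ be the closures of the components of $O$. Each contains a point of $I\setminus O$, so $\inf_{I_i}D-\inf_ID\le y$. Integrating $D-\inf_ID$ over $I\setminus O$ and over the $I_i$ gives $|I|b(I)\le|I|y+\sum_i|I_i|b(I_i)$. Hence
$$|I|b(I)\le2C|I|\Psi(I)+2\sum_i|I_i|b(I_i). \tag{5.3}$$
Since $\sum_i|I_i|\le\eta|I|$ and $1<1/r<2$,
$$\sum_i|I_i|\Psi(I_i)\le(\eta|I|)^{2-1/r}\Big(\int_IH^r\Big)^{1/r}+\eta|I|\int_Ig\le\tfrac14|I|\Psi(I).$$
Apply (5.3) to each $I_i$ and iterate. After $n$ steps,
$$|I|b(I)\le2C|I|\Psi(I)\sum_{j<n}2^{-j}+(2\eta)^n|I|\sup D .$$
Letting $n\to\infty$ proves (5.1).

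**Step 2: Lipschitz bounds.** In case (a), put $K(s)=\sup_{I\ni s}\Psi(I)/|I|$. By Lebesgue differentiation, $H\le K$ a.e. Redefine $K=\infty$ on the exceptional null set. Then (5.1) and (5.2) give
$$b(I)\lesssim|I|K(s)\quad(s\in I),\qquad D(s)-D(t)\lesssim|t-s|K(s)\quad(t\ne s). \tag{5.4}$$
The Hardy–Littlewood maximal operator satisfies $(\mathcal M\phi)^*(\tau)\lesssim\tau^{-1}\int_0^\tau\phi^*$; see [1, Chapter 3, Theorem 3.8]. Applying this to $H^r$ and $g$ gives
$$\tau K^*(2\tau)\lesssim\tau H^{(r)}(\tau)+\int_0^\tau g^* .$$

In case (b), put $K=H$ on $\Sigma$ and $K=\infty$ elsewhere. By (3.4),
$$0\le D(s)-D(t)\lesssim(t-s)K(s)\qquad(t>s,\ K(s)<\infty). \tag{5.5}$$

In both cases there are $\tau_n\to0$ with $\tau_nK^*(\tau_n)\to0$. Put $M_n=K^*(\tau_n)+\tau_n^{-1/2}$ and $G_n=\{K\le M_n\}$. Then
$$M_n\to\infty,\qquad M_n\tau_n\to0,\qquad|[0,T]\setminus G_n|\le\tau_n .$$
By (5.4) or (5.5), $D|_{G_n}$ is $CM_n$-Lipschitz, with $C$ independent of $n$. Extend it to a $CM_n$-Lipschitz function $D_n$ on $[0,T]$.

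**Step 3: $D_n'=0$ a.e. on $G_n$.** Almost every $s\in G_n$ is a density point of $G_n$ at which $D_n$ is differentiable, $u(s)\in H^1$, and
$$\int_I\|\nabla(u(t')-u(s))\|_2^2\,dt'=o(|I|)\qquad\text{as }|I|\to0,\ I\ni s . \tag{5.6}$$
Fix such an $s$.

In case (b), (3.4) and Lemma 7 give $D(s)-D(t)=o(t-s)$ as $t\downarrow s$. Hence $D_n'(s)=0$.

In case (a), fix $\vartheta\in(0,1)$, and let $I$ be the interval with endpoints $s$ and $t$. Apply Lemma 6 with the sequence $h^L$ of Lemma 7 for $z=u(s)$ and $L=c_0\vartheta/|I|$. As $t\to s$, we have $\mathcal E_{h^L}(u(s))=o(|I|)$. By (2.1), (5.6) and Lemma 7,
$$\int_IW_{h^L}(u)^2=o(|I|),\qquad\int_I\|\nabla u\|_2^2=O(|I|).$$
So the integral in (3.1) is $o(|I|)$. Using (5.4) for $b(I)$, we obtain
$$\limsup_{t\to s}\frac{D(s)-D(t)}{|t-s|}\le C\vartheta M_n .$$
Letting $t\to s$ within $G_n$ from each side gives $|D_n'(s)|\le C\vartheta M_n$. Since $\vartheta$ is arbitrary, $D_n'(s)=0$.

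**Step 4: conclusion.** By Step 3, the oscillation of $D$ on $G_n$ is at most
$$\int_0^T|D_n'|\le CM_n\tau_n\to0 .$$
Any two points of $\{K<\infty\}$ lie in $G_n$ for all large $n$. Hence $D$ equals a constant $d$ on this set, which has full measure. By lower semicontinuity, $D\le d$ everywhere.

For $t>0$ and large $n$, choose $t_n\in G_n\cap(t-2\tau_n,t)$. By (5.4) or (5.5),
$$d-D(t)=D(t_n)-D(t)\lesssim M_n\tau_n\to0 .$$
Thus $D(t)=d$. At $t=0$, in case (a) use (5.4) with $t_n\in G_n\cap(0,2\tau_n)$. In case (b), $D(0)\ge d$ because $0\in\Sigma$. So $D\equiv d$. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** By (4.3), the function $H=C(fg^\delta)^\rho$ satisfies the standing assumption of Proposition 10. Note that
$$\rho/\beta+\rho\delta=1 . \tag{6.1}$$

In case (a), we have $\rho/m<1$ and $\rho\delta\le1$. Choose $\ell\in(0,1)$ so close to $1$ that
$$\frac1r:=\frac\rho m+\frac{\rho\delta}\ell<2,$$
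and set $G=g^{(\ell)}$. Hardy's inequality in $L^{1/\ell}$ gives $G\in L^1(0,T)$. Since $\int_0^\tau(H^*)^r=\sup_{|A|=\tau}\int_AH^r$, Hölder's inequality gives
$$H^{(r)}(\tau)\lesssim F(\tau)^\rho G(\tau)^{\rho\delta}.$$

In case (b), set $G=g^*\in L^1(0,T)$. Then
$$H^*(2\tau)\lesssim F(\tau)^\rho G(\tau)^{\rho\delta}.$$

Suppose the energy equality fails. In either case, Proposition 10 and (6.1) give $c>0$ such that, for all small $\tau$,
$$c\le\tau F(\tau)^\rho G(\tau)^{\rho\delta}=\big(\tau^{1/\beta}F(\tau)\big)^\rho\big(\tau G(\tau)\big)^{\rho\delta}.$$
Therefore
$$\tau^{-1}\big(\tau^{1/\beta}F(\tau)\big)^{-1/\delta}\lesssim G(\tau)$$
near $0$. Away from $0$ the left side is bounded, since $F\ge1$. So the integral in (1.5) is finite, a contradiction. ∎

**Proof of Corollary 2.** For (i), note that $\delta>0$ means $\rho<\beta$. Choose $m\in(\rho,\beta)$. Then $f^{(m)}(\tau)\lesssim\tau^{-1/\beta}(\log\frac1\tau)^\delta$ near $0$. Thus (1.5) follows from the divergence of $\int_0 d\tau/(\tau\log\frac1\tau)$.

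In case (ii) there are $\tau_n\to0$ with $\tau_n^{1/\beta}f^*(\tau_n)\le C$. Since $f^*$ is nonincreasing, each interval $[\tau_n,2\tau_n]$ contributes at least a fixed positive amount to (1.5). Infinitely many of these intervals are pairwise disjoint, so Theorem 1(b) applies.

In cases (iii)–(v), we have $\beta>3$ and $u\in L^{\beta,\infty}X^{4/\beta-1}_\beta$. This is immediate when $p=\beta$. When $p<\beta$, it follows from Bernstein's inequality
$$\|z_q\|_\beta\lesssim\lambda_q^{3/p-3/\beta}\|z_q\|_p ,$$
in which $L^p$ may be replaced by $L^{p,\infty}$ if $p>1$. Now apply (i) with both exponents equal to $\beta$, for which $\delta=1-3/\beta>0$. ∎

**Proof of Theorem 3.** By lower semicontinuity, $J=D(0)-D(T)\ge0$. So $u$ is Leray–Hopf with $\Sigma=[0,T]$. By (3.4) and (4.2), for every $t<T$,
$$J\lesssim\big((T-t)f(t)^\rho g(t)^{\rho\delta}\big)^\gamma .$$
If $J>0$, then (6.1) shows that the integrand in (1.6) is at most $Cg(t)$. This contradicts (1.6), so $J=0$.

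For the two special cases, take $1/\beta=1/2-1/p$. Then $\alpha=0$ and $\delta=1/\beta$. Under the pointwise bound, the integrand in (1.6) is at least $c/\big((T-t)|\log(T-t)|\big)$ near $T$, so the integral diverges.

If instead $f\in L^{\beta,\infty}$, then for a suitable $C$ and all small $\tau$, we have $f\le C\tau^{-1/\beta}$ on at least half of $[T-2\tau,T-\tau]$. Each such interval contributes at least a fixed positive amount to (1.6), so the integral again diverges. ∎

**Proof of Theorem 4.** By Lemma 9, we may take $H=Cf^\beta$ in Proposition 10. If $H^*(\tau)=o(1/\tau)$, then $H^{(3/4)}(\tau)=o(1/\tau)$, and part (a) of that proposition applies. The Leray–Hopf statement follows from part (b). ∎
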